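\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Lattices in closures of root valuation strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the largest lattice $t^m\mathfrak g(\OO)$ contained
in the closure of an arbitrary split root valuation stratum. The answer is given
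by an analog of Mazur's inequality for invariant differential forms. It comes
from a theorem on arc spaces that holds for every homogeneous divisorial
valuation on an affine space.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple group over $\CC$ of rank $n\ge1$, with Lie algebra
$\mathfrak g$. Fix a Cartan subalgebra $\mathfrak a$, with root system $R$ and
Weyl group $W$. Put $\OO=\CC[[t]]$ and $F=\CC((t))$.

A regular element $u\in\mathfrak a(F)$ has a root valuation function
$r(\alpha)=\val\alpha(u)$. The elements with a given $r$ form a set
$\mathfrak a(F)_r$, and their $G(F)$-conjugates form the root valuation stratum
$\mathfrak g(F)_r$. Goresky, Kottwitz and MacPherson \cite{GKM} described the
individual strata and left open how they fit together. Kottwitz and Viehmann
\cite{KV} approached the closure of $\mathfrak g(F)_r$ from two sides. Their root
valuation lattices lie inside it, and the set of $u$ with nonempty generalized
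affine Springer fiber $Y_r(u)$ contains it. They doubted that upper bounds of
the second kind would be optimal.

The question considered here is how deep an element must be before it is certain
to lie in the closure. Put
\[
m(r):=\min\{m\in\mathbb Z: t^m\mathfrak g(\OO)\subset\overline{\mathfrak g(F)_r}\}.
\]
Equivalently, the stratum of the constant function $m$ lies in the closure
exactly when $m\ge m(r)$. The upper bound of \cite{KV} shows that $m(r)$ is at
least the average of $r$, and it is clearly at most the maximum of $r$. This
settles the matter for constant $r$. In general neither bound is correct, even
asymptotically.

What is missing is the information carried by differential forms. Let
$\mathfrak a(F)_{\ge r}$ be the lattice defined by $\val\alpha(u)\ge r(\alpha)$
for all $\alpha$. Let $\omega\neq0$ be a $W$-invariant polynomial $q$-form on
$\mathfrak a$, homogeneous of degree $\deg\omega>0$. (The differential of a
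linear function has degree $1$.) Put
\begin{equation}\label{eq.vr}
v_r(\omega):=\min\{\val\omega(u_0;u_1,\dots,u_q):u_i\in\mathfrak a(F)_{\ge r}\}.
\end{equation}
If $\mathfrak g(F)_{r'}$ lies in the closure of $\mathfrak g(F)_r$, then
$v_{r'}(\omega)\ge v_r(\omega)$ for every $\omega$. We think of this as Mazur's
inequality for root valuation strata, and it is easy to prove. Our main result,
Theorem \ref{thm.root}, is an asymptotic converse for constant $r'$. It says
that
\begin{equation}\label{eq.main}
m(r)=\max_\omega\frac{v_r(\omega)}{\deg\omega}+o(\max r-\min r),
\end{equation}
uniformly in $r$. That the maximum is attained is part of the theorem. In
particular $\lim m(Nr)/N$ is a rational number.

For example, let $G$ be simple and simply laced, with Borel subgroup $B$, and let
$r$ be $N$ on one pair of opposite roots and $0$ elsewhere. Then
$m(r)\sim 2N/\dim B$, whereas the average of $r$ is $2N/|R|$. So the upper bound
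of \cite{KV} is not optimal once $n\ge2$.

Root systems play no role in the proof. We deduce \eqref{eq.main} from Theorem
\ref{thm.arc}, which gives the same formula for the maximal divisorial set of any
divisorial valuation on $\mathbb A^n$ that is invariant under a scaling with
positive weights. Deciding inclusions among such sets is the generalized Nash
problem \cite{Ishii,FPP}. The standard obstructions are the valuative inequality
and the log discrepancy. These are the cases $q=0$ and $q=n$ of our inequality,
and Example \ref{ex.sp} shows that they do not suffice.

Theorem \ref{thm.arc} can also be read as an existence theorem for rational
curves having very high contact with a given valuation at a \emph{single} point.
For the cusp $x^3=y^2$ it is an asymptotic form of the sharpness of Davenport's
bound on $\deg(x(t)^3-y(t)^2)$, proved by Stothers \cite{Stothers} and extended
by Zannier \cite{Zannier} by means of Riemann's existence theorem. For
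$(p,q)$-cusps in the projective plane, McDuff and Siegel \cite{MS} obtained exact
results using scattering diagrams. Rational curves meeting a boundary divisor in
at most one point have recently been constructed in all dimensions
\cite{CT,Xu}. What we need in addition is control of the ratio of contact to
degree.

Two limitations should be stated. We do not determine $m(r)$ exactly, and we do
not know whether a converse to our inequality holds for nonconstant $r'$.

The paper is organized as follows. Section \ref{sec.arcs} states the theorem on
arcs and proves its easy half. Section \ref{sec.free} introduces the polynomial
curves that produce inclusions. Each of them carries a vector bundle on
$\mathbb P^1$, and the proof turns on its splitting type. In section
\ref{sec.GM} we show that a gap in the splitting type comes from a differential
form. This adapts the Grauert--M\"ulich argument (see \cite{OSS}, and \cite{PRT}
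for families of rational curves). Section \ref{sec.key} contains the key lemma:
if all the summands are large, the ratio of degree to contact can be lowered by a
definite amount. Its proof combines B\'ezout's theorem with a $p$-adic lift of
Frobenius. The idea of using Frobenius to construct complex curves is Mori's
\cite{Mori}. Section \ref{sec.proof} finishes the proof, and section
\ref{sec.root} returns to root valuation strata.

\section{Arcs and differential forms}\label{sec.arcs}

\subsection{Notation}
Let $V=\mathbb A^n$, with coordinates $x_1,\dots,x_n$. Fix positive integers
$d_1,\dots,d_n$, put $d=\max d_i$, and write
$\lambda\cdot x=(\lambda^{d_i}x_i)_i$. Give $x_i$ and $dx_i$ the degree $d_i$.
By a \emph{form} we mean a nonzero polynomial $q$-form on $V$, with
$0\le q\le n$, that is homogeneous of positive degree.

The set $V(\OO)$ carries the Zariski topology defined by polynomials in the
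coefficients of the power series. Sets of points with values in $\OO/t^K$ are
regarded as schemes over $\CC$ in the usual way.

\subsection{Charts}
The following notion lets us treat divisorial valuations and root valuation
strata at the same time.

\begin{definition}\label{def.chart}
A \emph{chart} consists of an irreducible affine variety $Y$ of dimension $n+1$,
a smooth morphism $s:Y\to\mathbb A^1$ whose zero fiber $Y_0$ is nonempty and
irreducible, a morphism $\Phi:Y\to V$, and two commuting actions
$\lambda\cdot y$ and $\lambda*y$ of $\mathbb G_m$ on $Y$, such that
\begin{enumerate}
\item $\Phi^*(dx_1\wedge\dots\wedge dx_n)$ generates
$s^c\,\Omega^n_{Y/\mathbb A^1}$ for some $c\ge0$,
\item $s(\lambda\cdot y)=s(y)$ and $\Phi(\lambda\cdot y)=\lambda\cdot\Phi(y)$,
\item $s(\lambda*y)=\lambda s(y)$ and $\Phi(\lambda*y)=\Phi(y)$.
\end{enumerate}
\end{definition}

We fix a chart. For a form $\omega$, let $v(\omega)$ be the order of vanishing
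along $Y_0$ of $\Phi^*\omega$, viewed as a section of $\Omega^q_{Y/\mathbb A^1}$.
For $N\ge1$ let $Y_N$ be the smooth $\OO$-scheme defined by $s=t^N$, and put
\[
Z_N:=\overline{\Phi(Y_N(\OO))}\subset V(\OO).
\]
By (3), $Z_N$ contains $\Phi(y)$ whenever $y\in Y(\OO)$ and $\val s(y)=N$. The
maps $s:Y(\OO/t^K)\to\OO/t^K$ are smooth, hence open, and therefore
$Z_{N+1}\subset Z_N$.

\begin{example}\label{ex.div}
Let $h\ord_E$ be a $\mathbb G_m$-invariant divisorial valuation with a center on
$V$. Realize $E$ on a smooth variety $X$ with an equivariant birational morphism
$\varphi:X\to V$. After passing to an invariant affine open subset, we may assume
that $E$ is smooth and defined by a semi-invariant $f$, and that $\varphi$ is
\'etale off $E$. Then
\[
Y=\{(x,s,u)\in X\times\mathbb A^1\times\mathbb G_m:f(x)=s^hu\}
\]
is a chart. Here $Z_N$ is the maximal divisorial set of $Nh\ord_E$ in the sense
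of \cite{ELM,Ishii}, and $v(\omega)$ is $h$ times the order of $\varphi^*\omega$
along $E$ as a section of $\Omega^q_X(\log E)$.
\end{example}

\subsection{Statement of the theorem}
Let $m_N$ be the least $m\ge0$ such that $t^m\cdot V(\OO)\subset Z_N$.

\begin{theorem}\label{thm.arc}
The numbers $v(\omega)/\deg\omega$, where $\omega$ runs through all forms, have a
maximum $\psi$. Moreover $m_N\ge N\psi$ for all $N$, and
\[
\lim_{N\to\infty}m_N/N=\psi.
\]
\end{theorem}

The theorem will be proved in section \ref{sec.proof}. The lower bound on $m_N$
comes from the next result.

\subsection{An analog of Mazur's inequality}

\begin{proposition}\label{prop.mazur}
Let $\Psi:\mathbb A^1\times\mathbb A^n\to V$ be a morphism such that the arc
$\Psi(t,\xi)$ lies in $Z_N$ for every $\xi\in\CC^n$. Then for every form
$\omega$ the pullback $\Psi^*\omega$, computed with $t$ held constant, is
divisible by $t^{Nv(\omega)}$.
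\end{proposition}

\begin{proof}
Fix $K>Nv(\omega)$, and let $\kappa$ be an algebraic closure of
$\CC(\xi_1,\dots,\xi_n)$. Modulo $t^K$, the arc $\Psi$ is a $\kappa$-point of the
closure of the image of $Y_N(\OO/t^K)$ in $V(\OO/t^K)$. Hence there is
$y\in Y_N(\kappa((\pi))[t]/t^K)$ such that $a=\Phi(y)$ has coefficients in
$\kappa[[\pi]]$ and reduces to $\Psi$ at $\pi=0$.

The derivations $\partial_i=\partial/\partial\xi_i$ extend to $\kappa$, and then
coefficientwise to $\kappa((\pi))[t]/t^K$. They kill $s(y)=t^N$, so the vectors
$\partial_iy$ are tangent to the fibers of $s$. Therefore
$\omega(a;\partial_{i_1}a,\dots,\partial_{i_q}a)$ is divisible by
$t^{Nv(\omega)}$. Now put $\pi=0$.
\end{proof}

Taking $\Psi=t^{m_N}\cdot\xi$, we find that
\begin{equation}\label{eq.mazur}
m_N\deg\omega\ge Nv(\omega)\quad\text{for every form }\omega.
\end{equation}

\section{Free curves}\label{sec.free}

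\subsection{Review of Hensel's lemma}\label{sub.hensel}
Let $S$ be a $\CC$-algebra and let $y\in Y_N(S[[t]])$. By condition (1) of
Definition \ref{def.chart}, $d\Phi$ identifies $y^*T_{Y/\mathbb A^1}$ with a
submodule
\[
t^{cN}S[[t]]^n\subset T_y\subset S[[t]]^n,
\]
and $S[[t]]^n/T_y$ is locally free of rank $cN$ over $S$. Suppose that $K>2cN$
and that $a\in V(S[[t]])$ is congruent to $\Phi(y)$ modulo $t^K$. Newton's method
gives a unique $y'\in Y_N(S[[t]])$ with
\[
\Phi(y')=a,\qquad y'\equiv y\pmod{t^{cN+1}}
\]
(compare \cite[Lemma 3.4]{DL}). The congruence implies that $T_{y'}=T_y$.

\subsection{Spaces of polynomial curves}\label{sub.moduli}
For $m\ge0$ let $P_m$ be the space of $a\in V(\CC[t])$ with $\deg a_i\le md_i$.
Let $\ell(a)\in V$ be the point whose $i$-th coordinate is the coefficient of
$t^{md_i}$ in $a_i$, and put $P_m^0=\ker\ell$.

A \emph{curve of type $(m,N)$} is a point $y\in Y_N(\OO)$ with $\Phi(y)\in P_m$.
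We write $\ell(y)$ for $\ell(\Phi(y))$. Allowing coefficients in any $S$, we
obtain a functor $\MM$. Put
\begin{equation}\label{eq.K}
K=2cN+md+1,
\end{equation}
and let $\widetilde\MM\subset Y_N(\OO/t^K)$ be the preimage of
$P_m\subset V(\OO/t^K)$. Truncation maps $\MM$ to $\widetilde\MM$, and Hensel's
lemma provides a left inverse $\widetilde\MM\to\MM$. Thus $\MM$ is a retract of
$\widetilde\MM$. In particular it is an affine scheme of finite type. These
constructions work over any field of definition of the chart.

We have $P_m=H^0(\mathbb P^1,\mathcal E)$, where
$\mathcal E=\bigoplus_i\OO_{\mathbb P^1}(md_i)$. For $y\in\MM$ let
$\TT_y\subset\mathcal E$ be the sheaf of sections whose expansion at $t=0$ lies
in $T_y$. The $\TT_y$ form a vector bundle $\TT$ on $\MM\times\mathbb P^1$. The
tangent space to $\MM$ at $y$ is $T_y\cap P_m=H^0(\TT_y)$. Write
\[
\TT_y\cong\OO_{\mathbb P^1}(b_1)\oplus\dots\oplus\OO_{\mathbb P^1}(b_n),
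\qquad md\ge b_1\ge\dots\ge b_n.
\]

\begin{definition}
The curve $y$ is \emph{free} if $b_n\ge0$. Equivalently
$H^1(\TT_y(-\infty))=0$, that is, $T_y+P_m^0=\OO^n$.
\end{definition}

At a free curve the map $Y_N(\OO/t^K)\to V(\OO/t^K)$ is transversal to $P_m$.
So $\widetilde\MM$ is smooth there, and so is its retract $\MM$. Since $\TT_y$ is
generated by its sections, the maps $y\mapsto\ell(y)\in V$ and
$y\mapsto y(0)\in Y_0$ are smooth on the open set of free curves.

\begin{lemma}\label{lem.free}
The following statements hold.
\begin{enumerate}
\item Free curves exist.
\item If $y$ is free of type $(m,N)$, then $y$ is also free of type $(m+1,N)$,
and $y(t^j)$ is free of type $(jm,jN)$ for all $j\ge1$.
\item If there is a free curve of type $(m,N)$, then $m_N\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $y\in Y_1(\OO)$ and truncate $\Phi(y)$ modulo $t^{2c+1}$. Hensel's lemma
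gives a curve of type $(2c+1,1)$, which is free because
$T_y\supset t^c\OO^n$.

(2) We have $P^0_m\subset P^0_{m+1}$, and $\TT_{y(t^j)}$ is the pullback of
$\TT_y$ under $t\mapsto t^j$.

(3) The image under $\ell$ of the set of free curves is a dense open set
$U\subset V$. By smoothness, any $\xi\in U(\OO)$ lifts to $\MM(\OO)$. This gives
$y\in Y(\OO[[t']])$ such that $s(y)=t'^N$ and such that $\Phi(y)=a(t')$ is a
point of $P_m(\OO)$ with $\ell(a)=\xi$. Substituting $t'=t/\lambda$, we see that
$\lambda^m\cdot a(t/\lambda)\in Z_N$ for $\lambda\in\CC^\times$. This expression
is a polynomial in $\lambda$ whose value at $0$ is $t^m\cdot\xi$. Finally,
$U(\OO)$ is dense in $V(\OO)$.
\end{proof}

We now put
\[
\mu:=\inf\{m/N:\text{there is a free curve of type }(m,N)\}.
\]
Since $m_N$ is nondecreasing in $N$, the lemma shows that
\begin{equation}\label{eq.limsup}
\limsup m_N/N\le\mu.
\end{equation}

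\subsection{Correcting approximate curves}
Let $\KK$ be a complete non-archimedean field containing a field of definition of
the chart. Let $w=(w_1,\dots,w_n)$ be variables. We write
$\KK\langle t,w\rangle$ for the algebra of power series whose coefficients tend
to $0$, with its Gauss norm.

\begin{lemma}\label{lem.correct}
Let $m\ge0$ and $y\in Y_N(\KK[[t,w]])$, and put $f=\Phi(y)$. Suppose that
\[
f_i=t^{md_i}(\xi_i+\theta w_i)+\theta e_i(t,w),
\]
where $\xi_i\in\KK$, $\theta\in\KK^\times$, $e_i\in\KK\langle t,w\rangle$ and
$\|e_i\|<1$. Then there is a free curve of type $(m,N)$ over $\CC$.
\end{lemma}

\begin{proof}
For $g=\sum g_jt^j$ put $[g]_i=\sum_{j>md_i}g_jt^{j-md_i}$. The map
$w\mapsto(-[e_i(t,w)]_i)_i$ is a contraction of the unit ball of
$t\KK\langle t\rangle^n$. Let $w(t)$ be its fixed point. Then
$f(t,w(t))\in P_m(\KK)$, so $y'=y(t,w(t))$ is a curve of type $(m,N)$ over $\KK$.

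Let $J$ be the matrix $\theta^{-1}\partial f/\partial w$, evaluated at $w(t)$.
Its columns lie in $T_{y'}$, because $s(y)$ is independent of $w$. It differs
from $\operatorname{diag}(t^{md_i})$ by a matrix of norm less than $1$. Hence
\[
\KK\langle t\rangle^n\oplus P^0_m(\KK)\to\KK\langle t\rangle^n,
\qquad(g,g')\mapsto Jg+g',
\]
is at distance less than $1$ from an isometric isomorphism, and is surjective.
As $T_{y'}\supset t^{cN}\KK[[t]]^n$, it follows that $y'$ is free. Thus the scheme
of free curves over the field of definition is nonempty, and so it has a complex
point.
\end{proof}

\section{Recognizing forms in the splitting type}\label{sec.GM}

\subsection{Goal}
Let $\omega$ be a $q$-form and let $y$ be a curve of type $(m,N)$. Evaluating
$\omega$ along $\Phi(y)$ gives a map
$\wedge^q\mathcal E\to\OO_{\mathbb P^1}(m\deg\omega)$. Its restriction to
$\wedge^q\TT_y$ vanishes to order at least $Nv(\omega)$ at $t=0$, so we obtain
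\begin{equation}\label{eq.omy}
\omega_y:\wedge^q\TT_y\to\OO_{\mathbb P^1}(m\deg\omega-Nv(\omega)).
\end{equation}
This map is surjective at $t=0$ when $y(0)$ is a general point of $Y_0$.

Let $M$ be a connected component of the set of free curves of type $(m,N)$. Let
$(b_1,\dots,b_n)$ be the generic splitting type on $M$, and let $M'\subset M$ be
the open set where it occurs. Fix $q$ with $1\le q\le n$ such that either $q=n$
or $b_{n-q}\ge b_{n-q+1}+2$. The first $n-q$ summands then form a subbundle
$\TT^+$ of $\TT$ over $M'\times\mathbb P^1$.

\begin{proposition}\label{prop.GM}
Suppose that $M$ contains a curve $y_0$ with $\ell(y_0)=0$. Then there is a
$q$-form $\omega$ with relatively prime coefficients such that, for general
$y\in M$, the map $\omega_y$ factors through an isomorphism from
$\det(\TT_y/\TT_y^+)$ to its target. In particular
\[
m\deg\omega-Nv(\omega)=b_{n-q+1}+\dots+b_n.
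\]
\end{proposition}

The hypothesis on $y_0$ ensures that $\omega$ lives on $V$, and not merely on a
finite cover of $V$. It enters through the next lemma.

\subsection{The evaluation map}
Put $u=1/t$ and $X=\mathbb A^1\times V$. Evaluation away from $t=0$ is the map
\[
\mathrm{ev}:M\times\mathbb A^1\to X,\qquad
(y,u)\mapsto\bigl(u,\;u^m\cdot\Phi(y)(1/u)\bigr).
\]
It is smooth, since $\TT_y$ is generated by its sections and equals $\mathcal E$
away from $t=0$. The element $(\lambda,\lambda')\in\mathbb G_m^2$ acts on $M$ by
\[
y(t)\mapsto(\lambda'\lambda^{-m})\cdot\bigl(\lambda^{-N}*y(\lambda t)\bigr).
\]
We let it act by $u\mapsto\lambda u$ on $\mathbb A^1$ and by
$x\mapsto\lambda'\cdot x$ on $V$. Then $\mathrm{ev}$ is equivariant.

\begin{lemma}\label{lem.stein}
Under the hypothesis of the proposition, $\CC(X)$ is algebraically closed in
$\CC(M\times\mathbb A^1)$.
\end{lemma}

\begin{proof}
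Let $C$ be the integral closure of $\CC[X]$ in $\CC(M\times\mathbb A^1)$. It is
normal and finite over $\CC[X]$, and it consists of regular functions on
$M\times\mathbb A^1$. The diagonal $\mathbb G_m$ grades $\CC[X]$ positively.
Hence $C$ is graded in nonnegative degrees, with $C_0=\CC$, and has only one
maximal ideal above the origin of $X$.

Let $\widehat A$ be the completed local ring of $X$ at the origin. Then
$C\otimes_{\CC[X]}\widehat A$ is a completed local ring of a normal variety, so
it is a domain. As $\mathrm{ev}$ is smooth and sends $(y_0,0)$ to the origin,
there is an $\widehat A$-algebra map $C\otimes_{\CC[X]}\widehat A\to\widehat A$.
Its kernel is a prime lying over $0$ in a finite extension of domains, and is
therefore $0$. Thus $C$ has rank $1$ over $\CC[X]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.GM}}
Trivialize $\mathcal E$ over the $u$-line. Then $\TT^+$ defines a map $\gamma$
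from $M'\times\mathbb A^1$ to the Grassmannian of $(n-q)$-planes in $\CC^n$. We
claim that $d\gamma$ vanishes along the fibers of $\mathrm{ev}$.

Fix $y\in M'$, and let $\mathcal K$ be the kernel of
$H^0(\TT_y)\otimes\OO_{\mathbb P^1}\to\TT_y$. It is a sum of copies of
$\OO_{\mathbb P^1}(-1)$. Away from $t=0$ it is the tangent bundle to the fibers
of $\mathrm{ev}$, so there $d\gamma$ gives a map
\begin{equation}\label{eq.sff}
\mathcal K\otimes\TT_y^+\to\TT_y/\TT_y^+.
\end{equation}

Let us check that \eqref{eq.sff} is regular at $t=0$. A frame of
$T_{Y/\mathbb A^1}$ near $y(0)$ pulls back, along the universal arc, to a frame of
$\TT$ over $\OO_{M,y}[[t]]$. Differentiating $\TT^+$ in this frame gives a map
that is regular at $t=0$. This frame differs from the standard frame of
$\mathcal E$ by the Jacobian matrix of $\Phi$, whose entries are functions on $Y$
evaluated on the universal arc. A section of $\mathcal K$ is a combination
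$\sum g_i(t)\delta_i$ of tangent vectors to $M$ at $y$ that kills the universal
arc, and so it kills these entries. Thus both frames give the same map
\eqref{eq.sff}, which is therefore regular.

Every summand of the source of \eqref{eq.sff} has larger degree than every
summand of the target. So the map is zero, and the claim follows.

By the claim the coordinates of $\gamma$ are algebraic over $\CC(X)$. By Lemma
\ref{lem.stein}, $\gamma$ comes from a rational map on $X$. Equivariance shows
that this map is independent of $u$, and that it is a scaling-invariant field of
$(n-q)$-planes on an open subset of $V$. Let $\omega$ be a decomposable
polynomial $q$-form with relatively prime coefficients having this field as its
kernel. It is unique up to a scalar, hence homogeneous.

The zero locus of $\omega$ has codimension at least $2$. Since $\mathrm{ev}$ is
smooth, its preimage in $M\times\mathbb A^1$ does not dominate $M$. So for general
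$y$ the map $\omega_y$ is surjective away from $t=0$. It is surjective at $t=0$
too, because $y(0)$ is general in $Y_0$. By construction it factors through the
line bundle $\det(\TT_y/\TT^+_y)$, and the proposition follows. \qed

\section{Lowering the degree}\label{sec.key}

\subsection{Key lemma}
Embed $Y$ as a closed subvariety of $\mathbb A^{n'}$, in such a way that $s$ and
the components of $\Phi$ are among the coordinates. Choose $D\ge2$ such that the
ideal of $Y$ is generated in degrees at most $D$. Note that $n'$ and $D$ depend
only on the chart.

\begin{lemma}\label{lem.key}
Suppose that there is a free curve of type $(m,N)$ with $b_n\ge k\ge1$. Then, with
$K$ as in \eqref{eq.K},
\[
\mu\le\frac mN-\frac{k}{6dN}\,D^{-1-n'K/k}.
\]
\end{lemma}

The idea is that a common zero of the components of $\Phi(y)$ can be divided out,
which lowers the degree and leaves the contact at $t=0$ unchanged. We first find a
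degeneration of the curve that nearly has common zeros at many points. We then
make the parameters of the degeneration depend on the point of the curve, so that
these become true zeros.

\subsection{A lemma on units}

\begin{lemma}\label{lem.units}
Let $X$ be an integral closed subvariety of an affine space over a field
$\Lambda$, of dimension $k\ge1$ and degree $\delta$. Let
$z_1,\dots,z_k\in\Lambda(X)$ be algebraically independent, and suppose that the
$z_j^{-1}$ are among the coordinates. Then there is a divisorial valuation $\nu$
of $\Lambda(X)/\Lambda$ such that the largest pole order $H$ of a coordinate at
$\nu$ is positive and
\[
\sum_j\max(\nu(z_j),0)\ge\frac k3\,\delta^{-1/k}H.
\]
\end{lemma}

\begin{proof}
On the normalization $\bar X$ of the projective closure of $X$, the hyperplane at
infinity pulls back to an ample divisor $L=\sum H_\nu[\nu]$. Here $H_\nu$ is the
largest pole order of a coordinate at $\nu$. Let $\beta$ be the maximum of
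$H_\nu^{-1}\sum_j\max(\nu(z_j),0)$ over the components of $L$. The monomials
$\prod z_j^{-e_j}$ with $0\le e_j<T$ are linearly independent sections of
$\lceil\beta T\rceil L$. Hence
\[
T^k\le h^0(\bar X,\lceil\beta T\rceil L)=\delta\,(\beta T)^k/k!+o(T^k).
\]
So $\beta\ge(k!/\delta)^{1/k}\ge\frac k3\delta^{-1/k}$.
\end{proof}

\subsection{Construction of a degeneration}\label{sub.degen}
We now begin the proof of Lemma \ref{lem.key}. The scheme $\widetilde\MM$ is
defined in $\mathbb A^{n'K}$ by equations of degree at most $D$. The coefficients
of the universal polynomial $a\in P_m$ are among the coordinates. Let
$\widetilde M$ be the irreducible component through the given free curve, and put
$\mathbb L=\CC(\widetilde M)(t_1,\dots,t_k)$, with new variables $t_j$.

Since $b_n\ge k$, sections of $\TT_y$ can be prescribed at any $k+1$ points.
Therefore the elements $t_j$, $\xi_i:=\ell(a)_i$ and $a_i(t_j)$ of $\mathbb L$ are
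algebraically independent over $\CC$. Put $z_j=a_1(t_j)$ and
$c_{ij}=a_i(t_j)/z_j$ for $i\ge2$. Complete the $t_j,\xi_i,c_{ij},z_j$ to a
transcendence basis of $\mathbb L$ by adding some of the coordinates. Let
$\Lambda$ be the field generated over $\CC$ by the members of this basis other
than the $z_j$.

Let $X\subset\mathbb A_\Lambda^{n'K+k}$ be the variety with function field
$\mathbb L$ whose coordinates are those of $\widetilde M$ together with the
$z_j^{-1}$. It has dimension $k$. It is an irreducible component of the locus
defined by the equations of $\widetilde\MM$, some $\Lambda$-linear equations, and
the $k$ quadrics $z_jz_j^{-1}=1$. By B\'ezout's inequality
\cite[Example 12.3.1]{Fulton}, the components of a locus in $\mathbb A^e$ defined
by equations of degree at most $D$ have total degree at most $D^e$. So
$\deg X\le D^{n'K+k}$.

Apply Lemma \ref{lem.units}, and put $\Delta_j=\nu(z_j)$. From now on $j$ runs
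only through the indices with $\Delta_j>0$. We have
\begin{equation}\label{eq.Delta}
0<\Delta_j\le H,\qquad
\frac1H\sum_j\Delta_j\ge\frac k3\,D^{-1-n'K/k}.
\end{equation}

Realize $\nu$ as a smooth divisor $\pi=0$ on a smooth complex variety with
function field $\mathbb L$. Since $\nu$ is trivial on $\Lambda$, the $\xi_i$ and
$t_j$ remain algebraically independent on this divisor. Choose a general point of
the divisor, and let $\xi_i^0$ and $t_j^0$ be their values there. The $t_j^0$ are
distinct and nonzero, and
\[
\pi,\qquad w_i=\xi_i-\xi_i^0,\qquad t_j'=t_j-t_j^0
\]
are part of a system of local parameters. Expand the coordinates of
$\widetilde M$ at this point, and set the remaining parameters equal to $0$.

Local parameters define an \'etale map, which spreads out over a finitely
generated subring $\mathcal R\subset\CC$. So we may choose $\mathcal R$ to contain
all the coefficients of these expansions, as well as the $t_j^0$ and the
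coefficients defining the chart. Put $\mathcal A=\mathcal R[[\pi,w,t']]$. We have
obtained a point of $\widetilde\MM(\mathcal A[1/\pi])$ whose polynomial $a$
satisfies
\begin{equation}\label{eq.degen}
a_i\in\pi^{-H}\mathcal A[t],\qquad\ell(a)=\xi^0+w,\qquad
a_i(t_j^0+t_j')\in\pi^{\Delta_j}\mathcal A.
\end{equation}

\subsection{Proof of the key lemma}
By a theorem of Cassels \cite{Cassels}, a finitely generated subring of $\CC$
embeds in $\mathbb Z_p$ for infinitely many primes $p$. Choose such an embedding
of $\mathcal R$ with $p>2H$. Put $\KK=\CC_p$ and $l=\lfloor p/2H\rfloor$.

Choose $\lambda\in\KK$ with $1<|\lambda|<|p|^{-1/p}$, a square root $\theta$ of
$\lambda^{-1}$, and $p$-th roots $\tau_j$ of the $t_j^0$. The $\tau_j$ are
distinct and nonzero, and $|\tau_j|\le1$. Let $\tau$ be a new variable, and put
$\mathcal B=\KK\langle\tau/\lambda,w\rangle$. The Gauss norm of $\mathcal B$ is
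multiplicative, so it extends to the fraction field. We make the substitution
\begin{equation}\label{eq.subst}
\begin{aligned}
t&\mapsto\tau^p,&\qquad
\pi&\mapsto\lambda^{-1}\prod_j\Bigl(\frac{\tau-\tau_j}\lambda\Bigr)^l,\\
w&\mapsto\theta w,&
t_j'&\mapsto\tau^p-\tau_j^p-(\tau-\tau_j)^p.
\end{aligned}
\end{equation}
The image of $t'_j$ has degree less than $p$ and coefficients divisible by $p$.
So the images of $\pi$, $w_i$ and $t_j'$ all have norm less than $1$, and
\eqref{eq.subst} defines a homomorphism $\mathcal A[t]\to\mathcal B$. It sends
$t-t_j^0-t_j'$ to $(\tau-\tau_j)^p$ for all $j$ simultaneously. This is the
reason for working $p$-adically.

The image of $\pi$ is a unit in $\KK[[\tau,w]]$. So our point of $\widetilde\MM$
gives a point of $\MM(\KK[[\tau,w]])$. Setting $t=\tau^p$ in it, we obtain
$y\in Y(\KK[[\tau,w]])$ such that $s(y)=\tau^{pN}$ and such that $f:=\Phi(y)$ is
the image of $a$ under \eqref{eq.subst}.

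We first show that $f$ has many zeros. By \eqref{eq.degen}, $\pi^Ha_i$ lies in the
ideal of $\mathcal A[t]$ generated by $\pi^{H+\Delta_j}$ and $t-t_j^0-t_j'$. Since
$l(H+\Delta_j)\le p$, its image in $\mathcal B$ is divisible by
$(\tau-\tau_j)^{l(H+\Delta_j)}$. This holds for each $j$, so $f_i$ lies in
$\mathcal B$ and is divisible there by $\prod_j(\tau-\tau_j)^{l\Delta_j}$. Put
\[
g=\prod_j(\tau-\tau_j)^{\lfloor l\Delta_j/d\rfloor},\qquad m'=pm-\deg g.
\]
We have $m'\ge0$, because $\deg g\le pk/2d$ and $k\le md$. As $g(0)\ne0$, we may
form $y'=g^{-1}\cdot y$. Then $s(y')=\tau^{pN}$, and the components
$f_i'=f_i/g^{d_i}$ of $\Phi(y')$ lie in $\mathcal B$.

Next we estimate $f'$. The image of $\pi$ has norm $|\lambda|^{-1}$ and that of
$t$ has norm $|\lambda|^p$. So \eqref{eq.degen} gives
\[
\|\tau^{-pmd_i}f_i-(\xi_i^0+\theta w_i)\|\le|\lambda|^{H-p}\le|\lambda|^{-1}.
\]
Also $\|\tau^{-\deg g}g-1\|\le|\lambda|^{-1}$ and $|\xi_i^0|\le1$. Therefore
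\[
\|\tau^{-m'd_i}f'_i-(\xi_i^0+\theta w_i)\|\le|\lambda|^{-1}<|\theta|.
\]
It follows that
$\lambda^{-m'}\cdot\bigl(\lambda^{-pN}*y'(\lambda t,w)\bigr)$ satisfies the
hypotheses of Lemma \ref{lem.correct} for the type $(m',pN)$. So there is a
complex free curve of this type, and
\[
\mu\le\frac mN-\frac{\deg g}{pN}.
\]
As $p\to\infty$, the ratio $(\deg g)/p$ tends to $\sum_j\Delta_j/2dH$. The key
lemma now follows from \eqref{eq.Delta}. \qed

\section{Proof of the theorem on arcs}\label{sec.proof}

\subsection{Proof of Theorem \ref{thm.arc}}
By \eqref{eq.mazur} and \eqref{eq.limsup}, it is enough to find one form with
$v(\omega)=\mu\deg\omega$.

By Lemma \ref{lem.free}(2) there is a sequence of free curves, of types
$(m^{(i)},N^{(i)})$, with $N^{(i)}\to\infty$ and $m^{(i)}/N^{(i)}\to\mu$.
Increasing each $m^{(i)}$ by $1$, we may assume that $\ell$ vanishes on these
curves. So Proposition \ref{prop.GM} applies to the components $M^{(i)}$
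containing them. Let $(b^{(i)}_j)_j$ be the generic splitting type on $M^{(i)}$.
After passing to a subsequence, the limits
\[
\beta_j=\lim_ib^{(i)}_j/N^{(i)},\qquad\beta_1\ge\dots\ge\beta_n\ge0,
\]
exist.

Suppose that $\beta_n>0$, and apply Lemma \ref{lem.key} with $k=b_n^{(i)}$. Then
$K/k$ stays bounded and $k/N^{(i)}\to\beta_n$. In the limit we get $\mu<\mu$.
Hence $\beta_n=0$.

Let $q\ge1$ be the number of $j$ with $\beta_j=0$. For large $i$, Proposition
\ref{prop.GM} provides a $q$-form $\omega_i$ with relatively prime coefficients
such that
\begin{equation}\label{eq.defect}
\frac{m^{(i)}}{N^{(i)}}\deg\omega_i-v(\omega_i)\longrightarrow0.
\end{equation}
It remains to see that $\omega_i$ is eventually independent of $i$, up to a
scalar, for then \eqref{eq.defect} gives the desired equality. This is clear if
$q=n$, so assume $q<n$.

Since $\mu\le m^{(i)}/N^{(i)}$, by \eqref{eq.defect} we can fix one
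$\omega=\omega_{i_0}$ with $\mu\deg\omega-v(\omega)<\beta_{n-q}$. For all large
$i$ we then have
\[
m^{(i)}\deg\omega-N^{(i)}v(\omega)<b^{(i)}_{n-q}.
\]
Let $y\in M^{(i)}$ be general. Every summand of the kernel of
$\wedge^q\TT_y\to\det(\TT_y/\TT_y^+)$ has degree at least $b^{(i)}_{n-q}$. So the
map $\omega_y$ of \eqref{eq.omy} kills this kernel, and $\omega$ is proportional
to $\omega_i$ at the point $\ell(y)$. These points are dense in $V$, and both
forms have relatively prime coefficients. Hence $\omega_i$ is a scalar multiple
of $\omega$. \qed

\subsection{Contact with a hypersurface}
The proof shows that $\psi=\mu$. For a hypersurface this has the following
concrete meaning.

\begin{corollary}\label{cor.hyp}
Let $f\in\CC[V]$ be irreducible and homogeneous. Let $e$ be the least degree of a
form whose pullback to the smooth locus $E$ of $f=0$ vanishes. Consider the pairs
$(m,N)$ of positive integers such that, for general $\xi\in V$, there is
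$a\in P_m$ with
\[
\ell(a)=\xi,\qquad a(0)\in E,\qquad\val f(a)=N.
\]
The supremum of $N/m$ over these pairs is the integer $e$.
\end{corollary}

\begin{proof}
Use the chart of Example \ref{ex.div} for $\ord_E$. A form pulls back to zero on
$E$ exactly when $v\ge1$ on it. If $v(\omega)=j\ge1$, then
$\omega=f^{j-1}\omega'$ with $v(\omega')=1$, so $\deg\omega\ge je$. Hence
$\mu=\psi=1/e$, and free curves give pairs with $N/m$ arbitrarily close to $e$.

Conversely, for $a$ as in the statement, the arcs $\lambda^m\cdot a(t/\lambda)$
lie in $Z_N$, and so does their limit $t^m\cdot\xi$. Proposition
\ref{prop.mazur} then gives $N\le me$.
\end{proof}

For $f=x_1^3-x_2^2$ and $(d_1,d_2)=(2,3)$ we have $e=5$, while $\deg f=6$.
Replacing $t$ by $1/t$, we obtain polynomials of degrees $2m$ and $3m$ for which
$x_1^3-x_2^2$ has degree $m+o(m)$. This agrees with the exact value $m+1$ of
\cite{Stothers}.

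\section{Closures of root valuation strata}\label{sec.root}

\subsection{Setup}
We return to the notation of the introduction. A subset of $\mathfrak g(F)$ is
closed if it meets each lattice in a Zariski closed set. Let $V=\mathfrak a/W$,
with coordinates given by basic invariants of degrees $d_1,\dots,d_n$, and let
$\chi:\mathfrak g\to V$ be the quotient map. By Solomon's theorem \cite{Solomon},
pullback identifies the polynomial differential forms on $V$ with the
$W$-invariant ones on $\mathfrak a$. So \eqref{eq.vr} defines $v_r(\omega)$ for
every form $\omega$ on $V$.

\begin{theorem}\label{thm.root}
Let $r,r':R\to\mathbb Z$ be root valuation functions.
\begin{enumerate}
\item If $\mathfrak g(F)_{r'}\subset\overline{\mathfrak g(F)_r}$, then
$v_{r'}(\omega)\ge v_r(\omega)$ for every form $\omega$.
\item The numbers $v_r(\omega)/\deg\omega$ have a maximum $\psi(r)$.
\item For every $\eta>0$ there is a constant $C$, depending only on $G$ and
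$\eta$, such that
\[
\psi(r)\le m(r)\le\psi(r)+\eta(\max r-\min r)+C.
\]
\end{enumerate}
\end{theorem}

Multiplication by $t$ shows that adding $1$ to $r$ adds $1$ to $m(r)$ and adds
$\deg\omega$ to $v_r(\omega)$. So in the proof we may assume that $r$ and $r'$
are nonnegative.

\subsection{The chart attached to $r$}
Choose a basis $e_1,\dots,e_n$ of $\mathfrak a$ adapted to the flag of subspaces
$\bigcap_{r(\alpha)>j}\ker\alpha$. Then there are integers $\rho_i\ge0$ with
\[
\mathfrak a(F)_{\ge Nr}=\bigoplus_it^{N\rho_i}\OO e_i\qquad(N\ge1).
\]
Put $u(s,y)=\sum_is^{\rho_i}y_ie_i$. For each root we have
$\alpha(u)=s^{r(\alpha)}\alpha'(s,y)$ with $\alpha'$ a polynomial. Since
$\mathfrak a(F)_r$ is nonempty, $\alpha'$ is not divisible by $s$.

Let $Y\subset\mathbb A^{1+n}$ be the set where no $\alpha'$ vanishes, and put
$\Phi=\chi\circ u$. The Jacobian of $\chi$ on $\mathfrak a$ is a constant times
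the product of the positive roots. So $Y$ is a chart, for the actions
\[
\lambda\cdot(s,y)=(s,\lambda y),\qquad
\lambda*(s,y)=\bigl(\lambda s,(\lambda^{-\rho_i}y_i)_i\bigr).
\]
By construction $v=v_r$ and $\Phi(Y_N(\OO))=\chi(\mathfrak a(F)_{Nr})$.

\begin{lemma}\label{lem.kostant}
The map $\chi$ sends $\overline{\mathfrak g(F)_{Nr}}$ into $Z_N$, and
$m(Nr)=m_N$.
\end{lemma}

\begin{proof}
The first statement holds because $\chi^{-1}(Z_N)$ is closed. Let
$\sigma:V\to\mathfrak g$ be Kostant's section of $\chi$ \cite{Kostant}. Its
existence gives $\chi(t^m\mathfrak g(\OO))=t^m\cdot V(\OO)$, and hence
$m(Nr)\ge m_N$.

By Hilbert's Theorem 90, a split regular semisimple $u\in\mathfrak g(F)$ is
$G(F)$-conjugate to $\sigma\chi(u)$. So $\sigma$ maps
$\chi(\mathfrak a(F)_{Nr})$ into $\mathfrak g(F)_{Nr}$, and therefore maps $Z_N$
into its closure. That closure is stable under conjugation, so it contains every
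split regular semisimple element of $t^{m_N}\mathfrak g(\OO)$. These include the
elements with regular semisimple leading term, which are dense in the lattice.
\end{proof}

\subsection{Proof of Theorem \ref{thm.root}}
We will use that $\mathfrak a(F)_{\ge r}$ is the closure of $\mathfrak a(F)_r$.

(1) By Lemma \ref{lem.kostant} we have $\chi(\mathfrak a(F)_{\ge r'})\subset Z_1$.
Apply Proposition \ref{prop.mazur} to $\Psi=\chi\circ u'$, where $u'$ is the
polynomial map attached to $r'$.

(2) This follows from Theorem \ref{thm.arc}. Together with Lemma
\ref{lem.kostant}, that theorem also gives $m(r)\ge\psi(r)$ and
$m(Nr)/N\to\psi(r)$.

(3) Only the uniformity in $r$ remains. Both $m(r)$ and $\psi(r)$ are
nondecreasing in $r$, and $\psi(Nr)=N\psi(r)$. We may assume that $\min r=0$ and
$\max r>0$. Fix an integer $Q\ge2/\eta$, and put
\[
N=\lceil(\max r)/Q\rceil,\qquad r_0=\lceil r/N\rceil.
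\]
By \cite[Proposition 3.4.1]{GKM}, a function is a root valuation function exactly
when its superlevel sets are $\mathbb Q$-closed in $R$. So $r_0$ is one. Its
values lie between $0$ and $Q$, so there are only finitely many possibilities for
$r_0$. Hence there is $C_0$, depending only on $G$ and $Q$, with
$m(Nr_0)\le\psi(Nr_0)+N+C_0$. Since $r\le Nr_0\le r+N$, we conclude that
\[
m(r)\le\psi(r)+2N+C_0\le\psi(r)+\eta\max r+C_0+2.
\]
This completes the proof. \qed

\subsection{Some examples}

\begin{proposition}\label{prop.ADE}
Let $G$ be simple and simply laced, and let $r$ be $1$ on the roots $\pm\alpha$
and $0$ elsewhere. Then $\psi(r)=2/\dim B$.
\end{proposition}

\begin{proof}
Use $\alpha$ and $n-1$ linear functions fixed by the reflection in $\alpha$ as
coordinates on $\mathfrak a$. Then $v_r$ gives weight $1$ to $\alpha$ and
$d\alpha$, and weight $0$ to everything else. An invariant form can be written as
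$\omega=\omega_0+\alpha\,d\alpha\wedge\omega_1$, where $\omega_0$ and $\omega_1$
do not involve $d\alpha$ and are even in $\alpha$. So $v_r(\omega)=2j$ is even.

Suppose that $j\ge1$. Then $\omega$ is divisible by $\alpha^{2j-1}$. All roots
being conjugate, we have $\omega=J^{2j-1}\omega'$, where $J$ is the product of the
positive roots and $\omega'$ is an anti-invariant $q$-form. The Hodge star of
$\omega'$ is an invariant $(n-q)$-form. By Solomon's theorem its coefficients have
degree at least $n-q$, since every $d_i\ge2$. Thus $\deg\omega'\ge n$, and
\[
\deg\omega\ge(2j-1)|R|/2+n\ge j(|R|/2+n)=j\dim B.
\]
Equality holds, with $j=1$, for $dx_1\wedge\dots\wedge dx_n$.
\end{proof}

\begin{remark}
Keep this $r$, and suppose that $n\ge2$. An invariant polynomial with $v_r=2j$ is
divisible by $J^{2j}$, so its ratio $v_r/\deg$ is at most $2/|R|$. For large $N$
there is an integer $m$ with
\[
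2N/|R|\le m<2N/\dim B.
\]
Every $u\in t^m\mathfrak a(\OO)$ then satisfies $\val f(u)\ge v_{Nr}(f)$ for all
homogeneous invariant polynomials $f$. It also lies in the set $C_{Nr}$ of
\cite{KV}, so its generalized affine Springer fiber $Y_{Nr}(u)$ is nonempty.
Nevertheless a general such $u$ lies outside the closure of
$\mathfrak g(F)_{Nr}$.
\end{remark}

\begin{example}\label{ex.sp}
Let $G=Sp_{2n}$ with $n\ge3$, and let $u_1,\dots,u_n$ be the usual coordinates on
$\mathfrak a$. Let $r$ be $1$ on $\pm(u_1-u_2)$ and $0$ elsewhere. The invariant
$(n-1)$-form
\[
\prod_{i<j}(u_i^2-u_j^2)\;d(u_1^2-u_2^2)\wedge\dots\wedge d(u_{n-1}^2-u_n^2)
\]
has ratio $v_r/\deg=2/(n^2+n-2)$. Invariant polynomials have ratio at most
$2/(2n^2-2n)$, by the divisibility argument used above. Every $n$-form is a
polynomial multiple of $dx_1\wedge\dots\wedge dx_n$, whose ratio is $2/(n^2+n)$.
Both numbers are smaller than $2/(n^2+n-2)$. So here $\psi(r)$ is attained only by
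$q$-forms with $0<q<n$.
\end{example}

\end{document}
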